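\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\D{\Delta}
\def\e{\varepsilon}
\def\CA{\mathcal{A}}
\def\CR{\mathcal{R}}
\def\CF{\mathcal{F}}
\def\CO{\mathcal{O}}
\def\Aut{{\rm Aut}}
\def\Cen{{\rm Cen}}
\def\Fin{{\rm Fin}}
\def\PSL{{\rm PSL}_2(\Z)}

\begin{document}

\title{The automorphisms of the universal Askey--Wilson algebra\\ and an analogue of the partition of Dixmier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\D$ be the universal Askey--Wilson algebra over a field, where the parameter $q$ is not a root of unity. The Problem of Terwilliger (2011): {\em find all the automorphisms of $\D$, and those that fix the centre.} We prove that {\em the automorphism group is generated by the modular group $\PSL$ and the sign changes}, and that the centre is fixed precisely by the congruence subgroup of level 2. More generally, the noncommuting solutions of the $q$-Dolan--Grady relations in $\D$ form a single orbit of this group. Both results follow from a classification of the elements $a\in\D$ for which some nontrivial relation $\sum\lambda_{ij}a^ica^j=0$ has a solution $c$ that does not commute with $a$.
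\end{abstract}

\section{Introduction}

Throughout, $K$ is a field of any characteristic, $q\in K^*$ is not a root of unity, and
$$\e:=q-q^{-1},\qquad \kappa:=q+q^{-1},\qquad \delta:=\e\kappa=q^2-q^{-2}.$$
The {\em universal Askey--Wilson algebra} $\D$ \cite{Ter11} is the $K$-algebra with generators $A,B,C$, subject to the condition that the elements $\alpha,\beta,\gamma$ defined by
\begin{equation}\label{rel}
qBC-q^{-1}CB+\delta A=\e\alpha,\quad qCA-q^{-1}AC+\delta B=\e\beta,\quad qAB-q^{-1}BA+\delta C=\e\gamma
\end{equation}
are central. Its central quotients are the algebras introduced by Zhedanov \cite{Zhe} for the Askey--Wilson polynomials. We write $Z$ for the centre of $\D$.

Two groups of automorphisms are known. The first is the group $V$ of {\em sign changes}
$$(A,B,C)\mapsto(e_1A,\ e_2B,\ e_1e_2C),\qquad e_1,e_2\in\{\pm1\},$$
which is trivial in characteristic 2. The second is the group $\PSL$, which Terwilliger \cite{Ter11} showed to act faithfully on $\D$ (see Section \ref{ALG}).

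\medskip

{\bf The Problem of Terwilliger, \cite{Ter11}}: {\em find all the automorphisms of $\D$, and decide which of them fix every central element.}

\begin{theorem}\label{main}
\begin{enumerate}
\item $\Aut_K(\D)=V\rtimes\PSL$.
\item The automorphisms that fix $Z$ pointwise form the kernel of $\PSL\to{\rm SL}_2(\mathbb{F}_2)$, a free group of rank 2.
\item An endomorphism of $\D$ with noncommutative image is an automorphism.
\end{enumerate}
\end{theorem}

We deduce this from a stronger statement. For elements $a,c$ of an algebra put
$$Q_a(c):=a^2c-(q^2+q^{-2})aca+ca^2+\delta^2c .$$
The {\em $q$-Dolan--Grady relations} for a pair $(a,b)$ are
\begin{equation}\label{DG}
Q_a([a,b])=0,\qquad Q_b([a,b])=0 .
\end{equation}
They hold for $(A,B)$, and they are the defining relations of the {\em $q$-Onsager algebra} $\CO=K\langle W_0,W_1\rangle$. They are weaker than the Askey--Wilson relations: the homomorphism $\natural:\CO\to\D$, $W_0\mapsto A$, $W_1\mapsto B$, is not injective \cite{Ter11}.

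\begin{theorem}\label{pairs}
If $a,b\in\D$ satisfy (\ref{DG}) and $ab\ne ba$, then $(a,b)=(gA,gB)$ for a unique $g\in V\rtimes\PSL$.
\end{theorem}

Dixmier \cite{Dix} divided the elements $a$ of the Weyl algebra into five classes, according to the way the left and right multiplications by $a$ interact. For $a\in\D$ let $\Cen(a)$ be the centralizer of $a$. Let $\Fin(a)$ be the set of all $c\in\D$ such that $\sum\lambda_{ij}a^ica^j=0$ for some nonzero polynomial $\sum\lambda_{ij}x^iy^j\in Z[x,y]$. Clearly $\Cen(a)\subseteq\Fin(a)\subseteq\D$. In the Weyl algebra there are elements, called weakly nilpotent or weakly semisimple, whose inner derivation is locally finite on more than the centralizer but not on the whole algebra \cite{Dix,Jos}. In $\D$ there is no intermediate case.

\begin{theorem}\label{part}
Let $a\in\D\setminus Z$. If $a\in Z[gA]$ for some $g\in\PSL$, then $\Fin(a)=\D$. Otherwise $\Fin(a)=\Cen(a)$.
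\end{theorem}

{\it Structure of the Proof}. In Section \ref{ALG} we attach to every nonzero $u\in\D$ a centrally symmetric finite set $S(u)\subseteq\Z^2$. For each irrational number $s$, a vertex $\nu_s(u)$ of its convex hull serves as the leading exponent of $u$. Let $a\in\D\setminus Z$ and put $D_s(c):=\det(\nu_s(a),\nu_s(c))$.

\smallskip

{\em Step 1}. $\Fin(a)$ is a subalgebra.

{\em Step 2}. If $S(a)$ spans $\R^2$, then $D_s(c)$ cannot be a nonzero constant as a function of $s$.

{\em Step 3}. If $\Fin(a)\ne\Cen(a)$, then $D_{s_0}(c)\neq0$ for some $s_0$ and some $c\in\Fin(a)$.

{\em Step 4}. If, in addition, $S(a)$ spans $\R^2$, then $c$ can be chosen with $D_s(c)$ independent of $s$. This contradicts Step 2 and gives Theorem \ref{part}.

{\em Step 5}. If $Q_a(c)=0$ for some $c\ne0$, then $a=\pm gA$ with $g\in\PSL$.

{\em Step 6}. A pair as in Theorem \ref{pairs} has the form $(\pm gA,\pm gB)$.

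{\em Step 7}. An endomorphism that fixes $A$ and $B$ is the identity.

{\em Step 8}. Theorems \ref{main} and \ref{pairs} follow. $\Box$

\smallskip

\noindent (Steps 1--4 are carried out after an extension of the central scalars.)

\medskip

Let $G$ be the group of automorphisms of $\CO$ generated by the sign changes of $W_0,W_1$, their interchange, and the Lusztig automorphism of Baseilhac and Kolb \cite{BK}.

\begin{corollary}\label{ons}
The ideal $\ker\natural$ is invariant under all automorphisms of $\CO$, and $\Aut_K(\CO)=N\rtimes G$, where $N$ consists of the automorphisms that act trivially on $\CO/\ker\natural$.
\end{corollary}

{\em Remark}. We do not prove that $N=1$, so the automorphism group of $\CO$ is determined here only modulo $N$. The case where $q$ is a root of unity is not treated.

\medskip

{\bf Ideas behind the proof}. The use of Newton polygons to study left and right multiplication by one element goes back to Dixmier \cite{Dix} and Joseph \cite{Jos}. The comparison of a polynomial with its shifts in Step 5 is the multiplicative form of \cite[Lemma 3.4]{Bav}. The additional ingredient is that the degree functions on $\D$ form a {\em circle}. An eigenvalue $\ne1$ of the operator $c\mapsto a^{-1}ca$ on leading terms forces a ratio of two degrees to be strictly monotone all the way round this circle, which is impossible.

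\medskip

{\bf Earlier work}. The commutative analogue of Theorem \ref{main} concerns affine cubic surfaces of Markov type. It is due to \`El'-Huti \cite{ElH}; see also Cantat and Loray \cite{CL}. March\'e and Simon \cite{MS} treated general character varieties by means of the valuations attached to measured laminations, and our degree functions are noncommutative versions of those. The relation between the cubic surfaces and their quantizations was studied by Oblomkov \cite{Obl}. These results do not apply directly to $\D$, since an automorphism of $\D$ need not have a limit as $q\to1$. The structure of the group $G$ was found by Terwilliger \cite{Ter18a,Ter18b}. Statement 3 of Theorem \ref{main} is an analogue of the Conjecture of Dixmier, which is now known to fail for the Weyl algebras of rank at least 2; see \cite{KK} and the references there.

\medskip

Section \ref{ALG} constructs the degree functions. Section \ref{PROOF} contains Steps 1--8 and the proof of Corollary \ref{ons}.

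\section{The algebra $\D$}\label{ALG}

We use two facts from \cite{Ter11}.
\begin{itemize}
\item There are automorphisms $\rho,\sigma$ of $\D$ with $\rho^3=\sigma^2=1$. The map $\rho$ permutes $A\mapsto B\mapsto C\mapsto A$ and $\alpha\mapsto\beta\mapsto\gamma\mapsto\alpha$. The map $\sigma$ interchanges $A,B$, interchanges $\alpha,\beta$, fixes $\gamma$, and sends $C$ to $C':=C+\e^{-1}[A,B]$.
\item The following element is central and is fixed by $\rho$ and $\sigma$:
$$\Omega:=qABC+q^2A^2+q^{-2}B^2+q^2C^2-q\alpha A-q^{-1}\beta B-q\gamma C.$$
\end{itemize}
Put $Z_0:=K[\alpha,\beta,\gamma,\Omega]$. It is known that $Z_0=Z$ \cite{Ter11}, and this will also follow from Proposition \ref{basis}.

By (\ref{rel}), the elements $A,B,\gamma$ generate $\D$. Eliminating $C$ from the second relation in (\ref{rel}) gives
\begin{equation}\label{AW}
Q_A(B)+\e^2\gamma A=\e\delta\beta .
\end{equation}
Taking the commutator with $A$, and then applying $\sigma$, we get (\ref{DG}) for $(A,B)$. The third relation in (\ref{rel}) and its image under $\sigma$ give $AB=\gamma-qC-q^{-1}C'$. Substituting this in $\Omega$, we obtain
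\begin{equation}\label{cas}
C'C=q^2A^2+q^{-2}B^2-q\alpha A-q^{-1}\beta B-\Omega .
\end{equation}

We let $\PSL=\langle\rho\rangle*\langle\sigma\rangle$ act on $\D$ through the identification
$$\rho=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\qquad \sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The stabilizer of $\pm(1,0)$ is generated by $\sigma\rho$, which fixes $A$. So for every primitive vector $w\in\Z^2$ we may define
$$A_w=A_{-w}:=gA,\qquad\text{where }g(1,0)=\pm w .$$
Then $gA_w=A_{gw}$, and
$$A_{(1,0)}=A,\quad A_{(0,1)}=B,\quad A_{(1,-1)}=C,\quad A_{(1,1)}=C'.$$

\medskip

{\bf Difference operators}. The next lemma is a form of the realization of $\D$ by the Askey--Wilson operator \cite{Zhe}. We verify it directly. Let $k$ be an algebraic closure of the rational function field $K(\alpha,\beta,\gamma,t)$ in four indeterminates. Let
$$\CR:=k((X^{-1}))[Y^{\pm1}],\qquad Yf(X)=f(q^2X)Y .$$
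Put $J:=X+X^{-1}$ and
$$g_1:=\frac{\gamma J-\kappa\beta}{J^2-\kappa^2},\qquad g_2:=\frac{\beta J-\kappa\gamma}{J^2-\kappa^2}.$$
Both $g_1$ and $g_2$ lie in $X^{-1}k[[X^{-1}]]$.

\begin{lemma}\label{theta}
There are a series $f\in1+X^{-1}k[[X^{-1}]]$ and a homomorphism $\theta:\D\to\CR$ with
$$A\mapsto J,\qquad B\mapsto Y+g_1+fY^{-1},\qquad C\mapsto-q^{-1}X^{-1}Y+g_2-q^{-1}XfY^{-1},$$
which maps $Z_0$ injectively into $k$.
\end{lemma}

{\it Proof}. We check (\ref{rel}) coefficient by coefficient in $Y$. The second and third relations hold for every $f$. Indeed, the coefficients of $Y^0$ agree because $Jg_2+\kappa g_1=\beta$ and $Jg_1+\kappa g_2=\gamma$. The coefficients of $Y^{\pm1}$ agree because
$$qJ(q^{\pm2}X)-q^{-1}J(X)=q\delta X^{\pm1},\qquad qJ(X)-q^{-1}J(q^{\pm2}X)=q^{-1}\delta X^{\mp1}.$$

In the first relation the terms in $Y^{\pm2}$ cancel. The coefficient of $Y$ vanishes because
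$$qg_2(q^2X)+q^{-2}X^{-1}g_1(q^2X)=\frac{q\beta X-\gamma}{q^2X^2-1}=q^{-1}g_2(X)+X^{-1}g_1(X).$$
The same identity of rational functions, with $X$ replaced by $X^{-1}$, disposes of $Y^{-1}$. Put
$$\Phi(X):=(X-X^{-1})(q^{-2}X-q^2X^{-1})f(X).$$
After multiplication by $X-X^{-1}$, the equation for the coefficient of $Y^0$ becomes
$$\Phi(q^2X)-\Phi(X)=(X-X^{-1})\bigl(\delta J+\e(g_1g_2-\alpha)\bigr).$$
The right side has leading term $\delta X^2$ and no constant term. As $q$ is not a root of unity, there is a unique solution $\Phi_0=q^{-2}X^2+\cdots$ without constant term, and its coefficients lie in $K(\alpha,\beta,\gamma)$. We take $\Phi=\Phi_0+t$. This defines $f$ and $\theta$.

An element of $\CR$ that commutes with $J$ lies in $k((X^{-1}))$. If it also commutes with $\theta(B)$, it is invariant under $X\mapsto q^2X$ and so lies in $k$. Hence $\theta(Z)\subseteq k$. The terms involving $f$ in the coefficient of $Y^0$ in $\theta(\Omega)$ add up to
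$$(q^{-2}-q^2X^2)f(q^2X)+(q^{-2}-q^2X^{-2})f(X)=\frac{X^{-1}\Phi(X)-X\Phi(q^2X)}{X-X^{-1}} .$$
Therefore $\theta(\Omega)\in-t+K(\alpha,\beta,\gamma)$, and the images of $\alpha,\beta,\gamma,\Omega$ are algebraically independent. $\Box$

\medskip

{\bf The degree functions}. Let $s$ be an irrational real number. For $v=(v_1,v_2)\in\Z^2$ put $\ell_s(v):=v_1+sv_2$. Among the monomials $X^{v_1}Y^{v_2}$ that occur in a nonzero element $u\in\CR$, exactly one maximizes $\ell_s(v)$. Denote its exponent by $\nu_s(u)$, and put $d_s(u):=\ell_s(\nu_s(u))$ and $d_s(0):=-\infty$. Then
$$d_s(uu')=d_s(u)+d_s(u'),\qquad d_s(u+u')\le\max\{d_s(u),d_s(u')\}.$$
If $u,u'$ are nonzero and $d_s(u)=d_s(u')$, then $d_s(u-\lambda u')<d_s(u)$ for some $\lambda\in k$. The relation $YX=q^2XY$ gives, for nonzero $a$ and $c$,
\begin{equation}\label{qcom}
d_s\bigl(ca-q^{2\det(\nu_s(a),\nu_s(c))}ac\bigr)<d_s(a)+d_s(c).
\end{equation}
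For $u\in\D$ we write $d_s(u)$ in place of $d_s(\theta(u))$.

\begin{lemma}\label{deg}
$d_s(A_w)=|\ell_s(w)|$ for all primitive $w$.
\end{lemma}

{\it Proof}. Call $g\in\PSL$ {\em good} if the formula holds for $g(1,0)$, $g(0,1)$ and $g(1,-1)$. The identity is good by Lemma \ref{theta}. If $g$ is good then so is $g\rho$, because $\rho$ permutes the three vectors up to sign.

It remains to show that $g\sigma$ is good. Let $u,v$ be the columns of $g$. The numbers $|\ell_s(u)|$ and $|\ell_s(v)|$ are positive and distinct. Applying $g$ to (\ref{cas}) and taking degrees, we get
$$d_s(A_{u+v})+|\ell_s(u-v)|=2\max\{|\ell_s(u)|,|\ell_s(v)|\}=|\ell_s(u+v)|+|\ell_s(u-v)| .$$
So the formula holds for $u+v$, as required. $\Box$

\medskip

Put $E_0:=1$ and $E_{nw}:=A_w^n$ for $n\ge1$ and $w$ primitive. These elements correspond to the multicurves on the four-holed sphere, cf.\ \cite{BP}.

\begin{proposition}\label{basis}
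The elements $E_v$, $v\in\Z^2/\pm1$, form a $Z_0$-basis of $\D$. The induced map $\CA:=k\otimes_{Z_0}\D\to\CR$ is injective, and $Z=Z_0$.
\end{proposition}

{\it Proof}. Let $\CF_n$ be the $Z_0$-span of the words of length at most $n$ in $A,B,C$. In the associated graded algebra we have
$$BA=q^2AB,\quad CB=q^2BC,\quad AC=q^2CA,\quad ABC=0.$$
So this algebra is spanned over $Z_0$ by the monomials $A^iB^j$ and their images under $\rho$ and $\rho^2$.

We claim that $A_w\in K^*A^iB^j+\CF_{i+j-1}$ for every primitive $w=(i,j)$ with $i,j\ge0$. This is clear if $i+j=1$. Otherwise $w=u+v$, where $u,v$ have nonnegative entries and are the columns of a matrix $g$ of determinant 1. Then
$$A_w=gC'=\kappa^{-1}g(\gamma)-\delta^{-1}(qA_vA_u-q^{-1}A_uA_v).$$
By induction $A_vA_u\equiv q^2A_uA_v$ modulo $\CF_{i+j-1}$. Hence $A_w\equiv-qA_uA_v$, and the claim follows. Taking powers and applying $\rho$, we see by induction on $n$ that $\CF_n$ lies in the span of the $E_v$.

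By Lemma \ref{deg}, the degrees $d_s(E_v)=|\ell_s(v)|$ are pairwise distinct. So the elements $\theta(E_v)$ are linearly independent over $k$. This proves the first two assertions. The last one follows from $\theta(Z)\subseteq k$. $\Box$

\medskip

We regard $\D\subseteq\CA\subseteq\CR$. In particular, $\D$ and $\CA$ are domains. For a nonzero element $u=\sum\lambda_vE_v\in\CA$ put
$$S(u):=\{v\in\Z^2\,|\,\lambda_{\pm v}\ne0\},\qquad h_u(\xi):=\max_{v\in S(u)}\xi\cdot v\quad(\xi\in\R^2).$$
The set $S(u)$ is finite and symmetric. The vector $\nu_s(u)$ is the point of $S(u)$ that maximizes $\ell_s$, and
\begin{equation}\label{supp}
d_s(u)=h_u(1,s)\ge0,\qquad h_u(-\xi)=h_u(\xi).
\end{equation}
If $u\notin k$, then $d_s(u)>0$. The set $S(u)$ lies on a line through $0$ iff $u\in k[A_w]$ for some $w$. Otherwise $h_u$ is a norm on $\R^2$.

\section{Proof of the theorems}\label{PROOF}

Fix $a\in\D\setminus Z$. Make $\CA$ a $k[x,y]$-module by letting $x$ and $y$ act as left and right multiplication by $a$. For $c\in\CA$ put $M_c:=k[x,y]c$. Let $\Fin_\CA(a)$ be the set of $c\in\CA$ that are annihilated by a nonzero polynomial. Equivalently, $M_c$ has finite rank over $k[x]$. Since $\D$ is free over $Z$, we have $\Fin(a)=\D\cap\Fin_\CA(a)$. As in the Introduction, $D_s(c):=\det(\nu_s(a),\nu_s(c))$.

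\medskip

{\em Step 1. $\Fin_\CA(a)$ is a subalgebra of $\CA$.}

\begin{lemma}\label{red}
Let $M\subseteq\CA$ be a $k[x]$-submodule of finite rank $r$, and let $s$ be irrational. Then $M$ has a $k[x]$-basis $m_1,\ldots,m_r$ whose degrees $d_s(m_i)$ are distinct modulo $\Z d_s(a)$. Consequently
\begin{equation}\label{norm}
d_s\Bigl(\sum p_im_i\Bigr)=\max_i\{\deg(p_i)\,d_s(a)+d_s(m_i)\}\qquad(p_i\in k[x]).
\end{equation}
\end{lemma}

{\it Proof}. Elements whose degrees are distinct modulo $\Z d_s(a)$ satisfy (\ref{norm}), so they are independent over $k[x]$. Hence the degrees of the nonzero elements of $M$ fall into at most $r$ classes. By (\ref{supp}), each class contains a least degree, attained by an element $m_i$, and only finitely many degrees lie below any given bound. The degree of any nonzero element of $M$ can be lowered by subtracting some $\lambda a^jm_i$ with $\lambda\in k$ and $j\ge0$. This process terminates, so the $m_i$ generate $M$. $\Box$

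\medskip

Let $c,c'\in\Fin_\CA(a)$, and let $m'_j$ be a $k[x]$-basis of $M_{c'}$. Then $M_{c+c'}\subseteq M_c+M_{c'}$ and $M_{cc'}\subseteq\sum_jM_cm'_j$. Both modules have finite rank, and Step 1 follows.

\medskip

{\em Step 2. Suppose that $S(a)$ spans $\R^2$, and let $0\ne m\in\CA$. Then $D_s(m)$ is not equal to one and the same nonzero integer for all irrational $s$.}

\medskip

The function $\varphi(s):=h_m(1,s)/h_a(1,s)$ is continuous on $\R$. The line $\R$ is a finite union of intervals on which the vertices $u=\nu_s(a)$ and $v=\nu_s(m)$ do not change. On each of them
$$\varphi(s)=\frac{v_1+sv_2}{u_1+su_2},\qquad \varphi'(s)=\frac{\det(u,v)}{(u_1+su_2)^2}.$$
If $\det(u,v)$ were always the same nonzero integer, $\varphi$ would be strictly monotone. But by (\ref{supp}) its limits at $+\infty$ and $-\infty$ are both equal to $h_m(0,1)/h_a(0,1)$.

\medskip

{\em Step 3. Let $s_0$ be irrational. If $\Fin(a)\ne\Cen(a)$, then $D_{s_0}(c)\ne0$ for some nonzero $c\in\Fin_\CA(a)$.}

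\medskip

Take $b\in\Fin(a)\setminus\Cen(a)$. By Step 1, the $k$-algebra $T$ generated by $a$ and $b$ lies in $\Fin_\CA(a)$. Suppose that $D_{s_0}$ vanishes on $T\setminus\{0\}$. Then the leading exponents of the elements of $T$ lie on one line, so their degrees are nonnegative integer multiples of a fixed positive number. The dimension of $\{u\in T\,|\,d_{s_0}(u)\le n\}$ therefore grows at most linearly in $n$.

Thus $T$ is a finitely generated domain of Gelfand--Kirillov dimension 1. By the theorem of Small and Warfield \cite{SW}, such an algebra is a finite module over its centre. Since $k$ is algebraically closed, Tsen's theorem shows that $T$ is commutative. This contradicts $ab\ne ba$.

\medskip

{\em Step 4. Suppose that $S(a)$ spans $\R^2$, and let $c$ be as in Step 3. Then there is a nonzero $m\in M_c$ with $D_s(m)=D_{s_0}(c)$ for all irrational $s$.}

\medskip

Put $M:=M_c$ and $\lambda:=q^{2D_{s_0}(c)}$. Let $r$ be the rank of $M$ over $k[x]$. Consider the vector space $\widehat M:=k((x^{-1}))\otimes_{k[x]}M$ and its $k((x^{-1}))$-linear operator $U:=x^{-1}y$.

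For each $s$, choose a basis as in Lemma \ref{red}, and extend $d_s$ to $\widehat M$ by (\ref{norm}). For a nonzero $z\in\widehat M$ the maximum in (\ref{norm}) is attained at a single index $i$, and we put $\mu_s(z):=q^{2D_s(m_i)}$. This number depends only on $d_s(z)$, and it equals $q^{2D_s(z)}$ when $z\in M$. By (\ref{qcom}),
$$d_s(Uz-\mu_s(z)z)<d_s(z).$$
Let $\chi$ be a polynomial with coefficients in $k[[x^{-1}]]$, and let $\overline\chi$ be its reduction modulo $x^{-1}$. It follows that $d_s\bigl(\chi(U)z-\overline\chi(\mu_s(z))z\bigr)<d_s(z)$. In particular,
\begin{equation}\label{root}
\chi(U)z=0,\ z\ne0\quad\Longrightarrow\quad\overline\chi(\mu_s(z))=0\ \text{ for every }s.
\end{equation}

The operator $U$ preserves the $k[[x^{-1}]]$-lattice $\{z\,|\,d_{s_0}(z)\le0\}$. So its characteristic polynomial $\chi$ has coefficients in $k[[x^{-1}]]$. By (\ref{root}) with $z=c$, we have $\overline\chi(\lambda)=0$. By Hensel's lemma, $\chi$ has a monic factor $\chi_1$ of positive degree over $k[[x^{-1}]]$ such that $\lambda$ is the only root of $\overline\chi_1$. Choose $0\ne z\in\ker\chi_1(U)$. By (\ref{root}),
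$$\mu_s(pz)=\lambda\quad\text{for all }s\text{ and all nonzero }p\in k[x].$$

We now approximate a multiple of $z$ by an element of $M$, uniformly in $s$. Fix a $k[x]$-basis $b_1,\ldots,b_r$ of $M$. Since $h_a$ is a norm, there is an integer $j\ge1$ such that $d_s(b_i)<j\,d_s(a)$ for all $i$ and all $s$. Require that the coordinates of $pz$ in this basis contain none of the powers $x^{-1},\ldots,x^{-(j-1)}$. These are finitely many linear conditions on $p\in k[x]$, so they have solutions of arbitrarily large degree. For a solution of large degree we can write
$$pz=m+e,\qquad 0\ne m\in M,\qquad e\in\sum_ix^{-j}k[[x^{-1}]]\,b_i .$$
For every $s$ we have $d_s(e)<0\le d_s(m)$, by (\ref{supp}). Hence $d_s(m)=d_s(pz)$, and so $q^{2D_s(m)}=\mu_s(pz)=\lambda$. As $q$ is not a root of unity, $D_s(m)=D_{s_0}(c)$.

\medskip

{\bf Proof of Theorem \ref{part}}. If $\Fin(a)\ne\Cen(a)$, then Steps 2--4 show that $S(a)$ lies on a line. By Proposition \ref{basis}, $a\in Z[A_w]$ for some $w$.

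Conversely, $\Fin(A)$ contains $A$ and $\gamma$, and it contains $B$ by (\ref{DG}). So $\Fin(A)=\D$ by Step 1, and hence $\Fin(A_w)=\D$ for all $w$. If $a\in Z[A_w]\setminus Z$, then $k[A_w]$ is a finite module over $k[a]$. Therefore $\Fin(a)=\D$. $\Box$

\medskip

{\em Step 5. If $a\in\D\setminus Z$ and $Q_a(c)=0$ for some nonzero $c\in\D$, then $a=\pm A_w$ for some $w$. If $a=\pm A$, then the only powers of $Y$ that occur in $c$ are $Y^{\pm1}$.}

\medskip

If $c$ commuted with $a$, we would have $(\delta^2-\e^2a^2)c=0$, and so $a=\pm\kappa\in Z$. Hence $c\in\Fin(a)\setminus\Cen(a)$. By Theorem \ref{part}, after applying an element of $\PSL$ we may assume that $a=p(A)$, where $p$ is a polynomial over $Z$ of degree $n\ge1$.

Write $P(X):=p(X+X^{-1})$ and $c=\sum c_j(X)Y^j$. For every $j$ with $c_j\ne0$, the equation $Q_a(c)=0$ gives
\begin{equation}\label{shift}
P(X)^2-(q^2+q^{-2})P(X)P(q^{2j}X)+P(q^{2j}X)^2+\delta^2=0 .
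\end{equation}
The coefficient of $X^{2n}$ yields $(1-q^{2jn+2})(1-q^{2jn-2})=0$. So $n=1$ and $j=\pm1$.

Let $P=\lambda(X+X^{-1})+\mu$ with $\lambda\ne0$. The coefficient of $X$ in (\ref{shift}) is $-\e^2(1+q^{2j})\lambda\mu$, so $\mu=0$. Now (\ref{shift}) reads $\delta^2(1-\lambda^2)=0$, so $\lambda=\pm1$.

\medskip

{\em Step 6. If $a,b\in\D$ satisfy (\ref{DG}) and $ab\ne ba$, then $(a,b)=(\pm gA,\pm gB)$ for some $g\in\PSL$ and some choice of the two signs.}

\medskip

Apply Step 5 to $a$ and to $b$, with $c=[a,b]$. After applying an element of $\PSL$, we may assume that $a=\pm A$ and $b=\pm A_w$. Write $b=\sum b_j(X)Y^j$. Then
$$[A,b]=\sum_j\bigl(J(X)-J(q^{2j}X)\bigr)b_j(X)Y^j ,$$
so $b_j=0$ for $|j|>1$, by Step 5. Thus $d_s(b)\le s+{\rm const}$ for $s>0$. Lemma \ref{deg} now gives $|w_2|\le1$. Also $w_2\ne0$, because $b$ does not commute with $A$. So $w=\pm(n,1)$ for some $n\in\Z$, and we take $g=\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$.

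\medskip

{\em Step 7. An endomorphism $\phi$ of $\D$ that fixes $A$ and $B$ is the identity.}

\medskip

The elements $\phi(\beta)$ and $\phi(\gamma)$ commute with $A$ and $B$, so they are central. Applying $\phi$ to (\ref{AW}) gives
$$(\phi(\gamma)-\gamma)A=\kappa(\phi(\beta)-\beta).$$
Since $1$ and $A$ are independent over $Z$, we get $\phi(\gamma)=\gamma$. So $\phi$ fixes the generators $A,B,\gamma$.

\medskip

{\em Step 8. Proof of Theorems \ref{main} and \ref{pairs}.}

\medskip

The group $V$ is normalized by $\rho$. By Step 7 it is also normalized by $\sigma$. If $g\in\PSL$ and $v\in V$, then $gv$ sends $(A,B)$ to $(\pm A_{g(1,0)},\pm A_{g(0,1)})$. By Proposition \ref{basis}, this pair determines $v$ and the two columns of $g$ up to sign. Since $\det g=1$, it determines $g$. So the two groups generate their semidirect product, and Theorem \ref{pairs} follows from Step 6.

Let $\phi$ be an endomorphism with noncommutative image. The image is generated by $\phi(A)$, $\phi(B)$ and the element $\phi(\gamma)$, which commutes with both. So $\phi(A)$ and $\phi(B)$ do not commute. They satisfy (\ref{DG}). By Theorem \ref{pairs} and Step 7, $\phi\in V\rtimes\PSL$. This proves statements 1 and 3 of Theorem \ref{main}.

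All these automorphisms fix $\Omega$. The group $V$ multiplies $\alpha,\beta,\gamma$ by $e_1,e_2,e_1e_2$. The group $\PSL$ permutes $\alpha,\beta,\gamma$ in the same way as it permutes the vectors $(1,0),(0,1),(1,1)$ modulo 2. So $gv$ fixes $Z$ iff $v=1$ and $g\equiv1$ modulo 2. This proves statement 2. $\Box$

\medskip

{\bf Proof of Corollary \ref{ons}}. Let $\phi\in\Aut_K(\CO)$. By Theorem \ref{pairs}, there is a unique $\overline\phi\in\Aut_K(\D)$ with $\natural\phi=\overline\phi\,\natural$. Hence $\phi$ preserves $\ker\natural$, and $\phi\mapsto\overline\phi$ is a homomorphism with kernel $N$. We show that it maps $G$ isomorphically onto its whole image.

The abelianization of $\D$ is the polynomial algebra $K[A,B,C]$, on which $\rho$ and $\sigma$ act by permuting the variables. The image of $A_w$ in it is $A$, $B$ or $C$ according as $w\equiv(1,0)$, $(0,1)$ or $(1,1)$ modulo 2. The image of $\natural(\CO)$ is $K[A,B]$. So $\overline\phi\in V\rtimes\Gamma$, where $\Gamma$ is the stabilizer in $\PSL$ of $(1,1)$ modulo 2. This is the classical theta group. It is the free product of $\langle\sigma\rangle\simeq\Z/2$ and the infinite cyclic group generated by $\tau:=\left(\begin{smallmatrix}1&-2\\0&1\end{smallmatrix}\right)$.

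The sign changes of $\CO$ map onto $V$, and the interchange of $W_0$ and $W_1$ maps to $\sigma$. The Lusztig automorphism $L$ \cite{BK,Ter18a} fixes $W_0$, and
$$L(W_1)=W_1+\frac{qW_0^2W_1-\kappa W_0W_1W_0+q^{-1}W_1W_0^2}{\e\delta}.$$
By Lemma \ref{theta},
$$\natural L(W_1)=q^{-2}X^{-2}Y+g_1+q^{-2}X^2fY^{-1}.$$
This element has degree $|s-2|$, and its image in the abelianization is $B$. So $\overline L=\tau$.

Since $L$ commutes with the sign changes, $G$ is a quotient of $V\rtimes(\Z/2*\Z)$. The composite
$$V\rtimes(\Z/2*\Z)\to G\to V\rtimes\Gamma$$
is an isomorphism. Hence so is $G\to V\rtimes\Gamma$, and $\Aut_K(\CO)=N\rtimes G$. $\Box$

\begin{thebibliography}{99}

\bibitem{BK} P. Baseilhac and S. Kolb, Braid group action and root vectors for the $q$-Onsager algebra, {\em Transform. Groups} {\bf 25} (2020), 363--389.

\bibitem{Bav} V. V. Bavula, An analogue of the Conjecture of Dixmier is true for the algebra of polynomial integro-differential operators, {\em J. Algebra} {\bf 372} (2012), 237--250.

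\bibitem{BP} D. Bullock and J. H. Przytycki, Multiplicative structure of Kauffman bracket skein module quantizations, {\em Proc. Amer. Math. Soc.} {\bf 128} (2000), 923--931.

\bibitem{CL} S. Cantat and F. Loray, Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation, {\em Ann. Inst. Fourier} {\bf 59} (2009), 2927--2978.

\bibitem{Dix} J. Dixmier, Sur les alg\`ebres de Weyl, {\em Bull. Soc. Math. France} {\bf 96} (1968), 209--242.

\bibitem{ElH} M. H. \`El'-Huti, Cubic surfaces of Markov type, {\em Math. USSR Sb.} {\bf 22} (1974), 333--348.

\bibitem{Jos} A. Joseph, The Weyl algebra -- semisimple and nilpotent elements, {\em Amer. J. Math.} {\bf 97} (1975), 597--615.

\bibitem{KK} D. Kuptsov and A. Khapilov, Pencils of plane curves, relative de Rham cohomology and the failure of the Dixmier conjecture for the second Weyl algebra, arXiv:2612.43062.

\bibitem{MS} J. March\'e and C.-L. Simon, Automorphisms of character varieties, {\em Ann. H. Lebesgue} {\bf 4} (2021), 591--603.

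\bibitem{Obl} A. Oblomkov, Double affine Hecke algebras of rank 1 and affine cubic surfaces, {\em Int. Math. Res. Not.} (2004), 877--912.

\bibitem{SW} L. W. Small and R. B. Warfield, Jr., Prime affine algebras of Gelfand--Kirillov dimension one, {\em J. Algebra} {\bf 91} (1984), 386--389.

\bibitem{Ter11} P. Terwilliger, The universal Askey--Wilson algebra, {\em SIGMA} {\bf 7} (2011), 069.

\bibitem{Ter18a} P. Terwilliger, The Lusztig automorphism of the $q$-Onsager algebra, {\em J. Algebra} {\bf 506} (2018), 56--75.

\bibitem{Ter18b} P. Terwilliger, An action of the free product $\Z_2\star\Z_2\star\Z_2$ on the $q$-Onsager algebra and its current algebra, {\em Nuclear Phys. B} {\bf 936} (2018), 306--319.

\bibitem{Zhe} A. S. Zhedanov, ``Hidden symmetry'' of Askey--Wilson polynomials, {\em Theoret. and Math. Phys.} {\bf 89} (1991), 1146--1157.

\end{thebibliography}

\end{document}
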